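# A short proof of large-data well-posedness for the one-dimensional Boltzmann equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Wynter's large-data theorem for the Boltzmann equation in one space dimension. One inequality for the $v_1$-marginal of the gain term gives the bilinear estimate, the dispersive estimate, and the lower bound needed to count collisions. One application of the linear Gronwall lemma then gives all the bounds on the density. The argument also improves the theorem. On the torus, exponential growth becomes linear growth. On the line, decay without a rate becomes decay at the optimal rate $1/t$.

## 1. The theorem

Let $\Omega=\mathbb R$ or $\Omega=\mathbb T=\mathbb R/\mathbb Z$. We consider
$$
\partial_tf+v_1\partial_xf=Q(f,f),\qquad f(0)=f_0\ge0,\qquad (x,v)\in\Omega\times\mathbb R^3 .
$$
Put $r=|v-v_*|$ and, for $\sigma\in\mathbb S^2$,
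$$
v'=\tfrac12(v+v_*+r\sigma),\qquad v_*'=\tfrac12(v+v_*-r\sigma).
$$
The collision kernel is $B=B(r,\sigma\cdot(v-v_*)/r)\ge0$, and $\Phi(r)=\int_{\mathbb S^2}B\,d\sigma$. The collision operator is $Q=Q^+-Q^-$, where
$$
Q^+(g,h)=\iint B\,g(v_*')h(v')\,d\sigma\,dv_*,\qquad Q^-(g,h)=h(v)\int\Phi(r)g(v_*)\,dv_* .
$$

We make the assumptions of Wynter [W].

* **(H1)** $B(r,\cdot)\le r\phi(r)$ for some nonincreasing $\phi\in L^1(0,\infty)$.
* **(H2)** There are $R_0,\delta>0$ such that $B(r,\cdot)=0$ for $r\le R_0$, and $\delta B(r,\cdot)\le\Phi(r)$ for all $r$.

Wynter also lists boundedness of $(1+1/r)B$, which need not be assumed separately.

Write $S_tg(x,v)=g(x-tv_1,v)$ and $\langle v\rangle=(1+|v|^2)^{1/2}$, and set
$$
\|g\|_X=\sup_{q\ge0}\|S_qg\|_{L^\infty_xL^1_v},\qquad
|g|_\ell(x)=\int\langle v\rangle^\ell|g|\,dv,\qquad
\|g\|_{k,\ell}=\sum_{|\alpha|\le k}\int_\Omega|\partial_{x,v}^\alpha g|_\ell\,dx .
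$$
The last norm defines $W^{k,1}_\ell$, and $L^1_\ell=W^{0,1}_\ell$. The $X$ norm dominates the supremum of the density, and $\|S_tg\|_X$ is nonincreasing for $t\ge0$.

A *solution* is a measurable function satisfying Duhamel's formula
$$
f(t)=S_tf_0+\int_0^tS_{t-s}Q(f,f)(s)\,ds. \tag{1}
$$

**Theorem.** *Assume (H1) and (H2), and let $0\le f_0\in X\cap L^1_2$. There is a global solution*
$$
0\le f\in C([0,\infty);L^1_2)\cap L^\infty_{\rm loc}([0,\infty);X),
$$
*unique in $L^\infty([0,T];X)$ for every $T$. It has the following properties, where $C$ depends only on $B$ and $E=\|f_0\|_{L^1_2}$.*

**(a)** *On $\mathbb T$,*
$$
\|f(t)\|_X\le C\,(\|f_0\|_X+1+t).
$$

**(b)** *On $\mathbb R$,*
$$
\|f(t)\|_X\le C\|f_0\|_X\qquad\text{and}\qquad\|f(t)\|_X\le C\big(\|S_{t/2}f_0\|_X+1/t\big).
$$
*If $f_0\in W^{1,1}$, then $\|f(t)\|_X\le C(1+\|\partial_{v_1}f_0\|_{L^1})/t$.*

**(c)** *If $f_0\in W^{k,1}_\ell$ for an integer $k\ge0$ and a real $\ell\ge0$, then $f\in C([0,\infty);W^{k,1}_\ell)$.*

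### Previous results

Bony [B] used an interaction functional, also associated with Tartar, for discrete velocity models. Cercignani [C1, C2] combined it with the balance law for $v_1^2$ to bound the collision rate of the one-dimensional Boltzmann equation.

Biryuk, Craig and Panferov [BCP] introduced the norm $X$, the angular averaging of the gain term, and an integral inequality of the type (10) below. In a short note they obtained global strong solutions on the torus.

Wynter [W, Theorem 1.2] gave a detailed proof and quantitative large-data bounds. That theorem, the main result of [W], asserts existence, uniqueness, part (c), the bound $Ce^{Ct}$ on $\mathbb T$, a uniform density bound on $\mathbb R$, and decay on $\mathbb R$ without a rate for $W^{1,1}$ data. The theorem above contains all of it. The separate small-entropy theorem that [W] reproduces from [BCP] is not considered here.

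I know of no other complete proof of Wynter's theorem. The recent preprint [HS] concerns the hard-sphere kernel, which satisfies neither (H1) nor (H2). I have not had access to its text and make no comparison with its method.

### What is new

We keep the framework of [BCP] and the two balance laws of Bony and Cercignani. Three parts of the proof in [W] become unnecessary.

1. **The second analysis of the collision geometry.** To count collisions, [W, Lemma 5.2] expands the post-collisional velocity, absorbs the cross terms, and bounds $\int\sigma_1^2B\,d\sigma$ from below. We observe that angular averaging already bounds the $v_1$-marginal of $Q^+$ by a multiple of its mass. Such a marginal cannot concentrate, and that is all the count requires.

2. **The partition of time and the iteration** in [W, Lemma 5.4]. We reduce the nonlinear integral inequality directly to the linear Gronwall lemma (Lemma 4).

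3. **The separate proof of decay** in [W, Lemma 5.5], which restarts the equation at late times and relies on propagation of $W^{1,1}$ regularity. Here (a) and both bounds in (b) are three choices of one parameter in Lemma 4. No derivative of the solution is used.

The linear bound in (a) and the rate in (b) are, to my knowledge, new.

We also avoid the doubling of variables in [W, Lemma 5.3] by writing Bony's functional in terms of density and momentum. This form is known: see Choi and Song [CS], and Serre [S] for a related viewpoint. Sections 3 and 6 are routine and are included for completeness.

### Standard facts used

We use two textbook identities for bounded kernels [V]:
$$
\int Q^+(g,h)\,\psi\,dv=\iiint B\,g(v_*)h(v)\,\psi(v')\,d\sigma\,dv_*\,dv\qquad(g,h,\psi\ge0), \tag{2}
$$
$$
\int Q(g,g)\,(1,v,|v|^2)\,dv=0\qquad(\langle v\rangle^2g\in L^1_v). \tag{3}
$$
No other result of kinetic theory is assumed.

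The $X$ norm can be taken inside time integrals by Tonelli's theorem. It is also lower semicontinuous on $L^1$, so $\|f(t)\|_X$ is measurable in $t$ when $f\in C_tL^1$.

To treat both domains together, put $\theta=0$ on $\mathbb R$ and $\theta=1$ on $\mathbb T$. We may assume $\|\phi\|_{L^1}>0$, and we fix
$$
b=8\pi\|\phi\|_{L^1},\qquad \kappa=4\pi(1+1/R_0)/\delta .
$$
Since $\phi$ is nonincreasing, $r\phi(r)\le\|\phi\|_{L^1}$. Hence $B$ is bounded and $\Phi\le b$.

## 2. The marginal of the gain term

**Lemma 1.** *For $g,h\in X$,*
$$
\|Q^\pm(g,h)\|_X\le b\,\|g\|_X\|h\|_X. \tag{i}
$$
*If $g,h\ge0$ and $N(x)=\int Q^+(g,h)\,dv$, then also*
$$
\iint Q^+(g,h)\,dv_2\,dv_3\le\kappa N(x)\quad\text{for a.e. }(x,v_1), \tag{ii}
$$
$$
\|S_qQ^+(g,h)\|_X\le\kappa\,(\theta+1/q)\int_\Omega N\,dx\quad\text{for }q>0. \tag{iii}
$$

*Proof.* We may assume $g,h\ge0$. By (H1) and (H2),
$$
\frac{4\pi B}{r}\le\beta(r):=\min\Big\{4\pi\phi(r),\ \frac{\kappa\Phi(r)}{1+r}\Big\}.
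$$
Let $J=J(v,v_*)$ be the interval of length $r$ centred at $(v_1+v_{*1})/2$. It contains $v_1$. A coordinate of a uniform point on $\mathbb S^2$ is uniform on $[-1,1]$, so
$$
\int_{\mathbb S^2}\psi(v_1')\,d\sigma=\frac{4\pi}r\int_J\psi(\xi)\,d\xi .
$$
Insert this in (2). The marginal $G(x,\xi)=\iint Q^+(g,h)(x,\xi,v_2,v_3)\,dv_2\,dv_3$ then satisfies, almost everywhere,
$$
G(x,\xi)\le\iint\beta(r)\,\mathbf 1_J(\xi)\,g(x,v_*)h(x,v)\,dv_*\,dv. \tag{4}
$$
All three claims follow from (4). Note that the density of $S_pQ^+(g,h)$ is $\int G(x-p\xi,\xi)\,d\xi$, and that $N=\iint\Phi(r)g(v_*)h(v)\,dv_*\,dv$ by (2).

(i) If $\xi\in J$, then $|\xi-v_1|\le r$, so $\beta(r)\le4\pi\phi(|\xi-v_1|)$. Integrate out $v_*$ in (4) and substitute $\xi=v_1+z$. For $p\ge0$ and a.e. $x$,
$$
\int G(x-p\xi,\xi)\,d\xi\le4\pi\|g\|_X\int_{\mathbb R}\phi(|z|)\int (S_ph)(x-pz,v)\,dv\,dz\le b\,\|g\|_X\|h\|_X .
$$
For the loss term, use $Q^-(g,h)\le b\|g\|_X\,h$.

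(ii) Use $\beta\le\kappa\Phi$ in (4).

(iii) For $w\ge0$ on $\Omega$ and $p\ge q$,
$$
\int_Jw(x-p\xi)\,d\xi\le(\theta r+1/q)\int_\Omega w .
$$
On $\mathbb T$ this holds because an interval of length $pr$ is covered by at most $pr+1$ periods. Apply it in (4) with $w=g(\cdot,v_*)h(\cdot,v)$, and use $(\theta r+1/q)\beta\le\kappa(\theta+1/q)\Phi$. ∎

## 3. Local solutions

From (2), $\Phi\le b$ and $\langle v'\rangle^2\le\langle v\rangle^2+\langle v_*\rangle^2$, we get, pointwise in $x$ and for every $\ell\ge0$,
$$
|Q^\pm(g,h)|_\ell\le C_\ell\big(|g|_\ell\,|h|_0+|g|_0\,|h|_\ell\big). \tag{5}
$$

**Lemma 2.** *Solutions are unique in $L^\infty([0,T];X)$. If $0\le f_0\in X\cap L^1_\ell$, there are $T_*\in(0,\infty]$ and a solution*
$$
0\le f\in C([0,T_*);L^1_\ell)\cap L^\infty_{\rm loc}([0,T_*);X)
$$
*such that $\|f(t)\|_X$ is unbounded on $[0,T_*)$ if $T_*<\infty$.*

*Proof.* Let $f,g$ be solutions with the same datum and with $X$ norms at most $R$. By Lemma 1(i), the function $\Delta(t)=\operatorname{ess\,sup}_{s\le t}\|f(s)-g(s)\|_X$ satisfies $\Delta(t)\le4bR\int_0^t\Delta$. Hence $\Delta=0$.

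For existence, let $Z=X\cap L^1_\ell$. We first replace $Q(f,f)$ in (1) by
$$
|Q^+(f,f)|-Q^-(f,f).
$$
By Lemma 1(i) and (5), this map is Lipschitz on bounded subsets of $Z$. For $t\ge0$, the operators $S_t$ do not increase the $Z$ norm, and they are strongly continuous on $L^1_\ell$. The contraction principle, in the norm $\sup_t\|f(t)\|_Z$, gives a solution that is bounded in $Z$ and continuous in $L^1_\ell$. Its existence time is bounded below in terms of $\|f_0\|_Z$.

Along almost every characteristic, $f^\sharp(t)=f(t,x+tv_1,v)$ satisfies $(f^\sharp)'+\nu f^\sharp\ge0$. Here $\nu=\int\Phi(r)f(v_*)\,dv_*$ is bounded, so $f\ge0$. The absolute value can therefore be dropped, and $f$ solves (1).

Continue $f$ up to its maximal time $T_*$. By (5),
$$
\|f(t)\|_{0,\ell}\le\|f_0\|_{0,\ell}+2C_\ell\int_0^t\|f\|_X\|f\|_{0,\ell}\,ds .
$$
If $T_*<\infty$ and the $X$ norm stays bounded, Gronwall's lemma bounds the $Z$ norm. The solution then extends past $T_*$, a contradiction. ∎

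In the next two sections, $f$ is the solution of Lemma 2 with $\ell=2$.

## 4. Counting collisions

Put $N(t,x)=\int Q^+(f,f)\,dv$ and $a(t)=\kappa\int_\Omega N(t,x)\,dx$.

**Lemma 3.** *Let $K=32\kappa^3(E+bE^2)$. For $0\le s\le t<T_*$,*
$$
\int_s^ta\le K\big(1+\theta(t-s)\big).
$$

*Proof.* Set
$$
(\rho,j,P)=\int(1,v_1,v_1^2)f\,dv,\qquad D=\rho P-j^2\ge0 .
$$
The functions $\rho,j,P$ are continuous in time with values in $L^1(\Omega)$. By (5), $Q(f,f)$ is bounded in $L^1_2$ locally in time, so we may take moments of the equation. By (3), $\|f(t)\|_{L^1_2}=E$, and in the sense of distributions
$$
\partial_t\rho+\partial_xj=0,\qquad\partial_tj+\partial_xP=0,\qquad\frac d{dt}\int P\,dx=\iint v_1^2Q(f,f)\,dv\,dx. \tag{6}
$$
In particular, $\rho$, $j$ and $P$ have $L^1$ norms at most $E$.

*Step 1: the gain term cannot concentrate.* Fix $(t,x)$ with $\rho>0$ and let $u=j/\rho$. By Lemma 1(ii), the slab $|v_1-u|\le1/(4\kappa)$ carries at most half of the mass $N$ of $Q^+(f,f)$. Also $Q^-(f,f)\le b\rho f$. Therefore
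$$
\int(v_1-u)^2Q^+\,dv\ge\frac N{32\kappa^2},\qquad
\int(v_1-u)^2Q^-\,dv\le b\rho\int(v_1-u)^2f\,dv=bD .
$$
Subtracting and using (3), we obtain
$$
\frac N{32\kappa^2}\le\int v_1^2Q(f,f)\,dv+bD. \tag{7}
$$
Where $\rho=0$, every term in (7) vanishes.

*Step 2: Bony's estimate.* Let $H(x)=\frac12\operatorname{sgn}x$ on $\mathbb R$. On $\mathbb T$, let $H(x)=\frac12-x$ for $0<x<1$. In both cases $|H|\le\frac12$ and $H'=\delta_0-\theta$, where $\delta_0$ is the Dirac mass.

Let $\rho_\varepsilon,j_\varepsilon,P_\varepsilon$ be the convolutions in $x$ of $\rho,j,P$ with a standard nonnegative mollifier. They satisfy the first two equations of (6), so $\rho_\varepsilon,j_\varepsilon\in C^1_tL^1_x$. The functional
$$
I(t)=\int j_\varepsilon\,(H*\rho_\varepsilon)\,dx
$$
satisfies $|I|\le E^2/2$. Integrating by parts,
$$
I'=\int\big[P_\varepsilon\,(H'*\rho_\varepsilon)-j_\varepsilon\,(H'*j_\varepsilon)\big]dx\ \ge\ \int(\rho_\varepsilon P_\varepsilon-j_\varepsilon^2)\,dx-\theta E^2 .
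$$
The last integrand is nonnegative by the Cauchy–Schwarz inequality, and it tends to $D$ almost everywhere as $\varepsilon\to0$. Fatou's lemma gives
$$
\int_s^t\!\!\int_\Omega D\le E^2\big(1+\theta(t-s)\big). \tag{8}
$$

Now integrate (7) over $[s,t]\times\Omega$. By (6), the first term on the right contributes at most $E$. The second is bounded by (8). ∎

## 5. The density bounds

The next lemma reduces the nonlinear inequality of [BCP] to a linear one. Weighting by the distance to the end of an interval is a familiar device from interior regularity estimates.

**Lemma 4.** *Let $T,\tau>0$ and $\gamma\ge0$. Let $y,a\ge0$ be measurable on $[0,T]$, with $y$ bounded and $A=\int_0^Ta<\infty$. Extend both by zero to negative times. Suppose that*
$$
y(t)\le\gamma+\int_0^t\min\Big\{b\,y(s)^2,\ \frac{a(s)}{t-s}\Big\}\,ds\qquad\text{for }\max\{0,T-\tau\}\le t\le T .
$$
*Then*
$$
y(T)\le\Big(2\gamma+\frac{4A}\tau\Big)\exp\Big(32b\int_{T-\tau}^Ta\Big). \tag{9}
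$$

*Proof.* Put $t_0=T-\tau$ and
$$
Y(t)=\sup_{t_0\le s\le t}(s-t_0)\,y(s).
$$
Fix $t\in(t_0,T]$ with $t\ge0$, and let $d=(t-t_0)/2$ and $M=Y(t)/d$.

The times $s<t-d$ contribute at most $A/d$ to the integral.

For $t-d\le s<t$ we have $y(s)\le Y(s)/d\le M$, and
$$
\min\Big\{b\,y(s)^2,\frac{a(s)}{t-s}\Big\}\le b\min\Big\{M,\frac1{8b(t-s)}\Big\}^2+8b\,a(s)y(s).
$$
Indeed, if $8b(t-s)y(s)\le1$, the first term on the right is at least $b\,y(s)^2$. Otherwise the second is at least $a(s)/(t-s)$.

The integral of the first term over all $s<t$ is $M/8+M/8=M/4$. Hence
$$
y(t)\le\gamma+\frac Ad+\frac{Y(t)}{4d}+\frac{8b}d\int_{t_0}^taY .
$$
Multiplying by $2d=t-t_0\le\tau$ gives
$$
(t-t_0)\,y(t)\le\tau\gamma+2A+\tfrac12Y(t)+16b\int_{t_0}^taY .
$$
This also holds for $t<0$ and for $t=t_0$, where the left side vanishes. The right side is nondecreasing in $t$, so we may replace the left side by $Y(t)$. Thus
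$$
Y(t)\le2\tau\gamma+4A+32b\int_{t_0}^taY .
$$
Gronwall's lemma and $\tau y(T)\le Y(T)$ give (9). ∎

**Proof of global existence, (a) and (b).** Let $y(t)=\|f(t)\|_X$. Since $f\ge0$, we may drop the loss term in (1). Lemma 1(i) and (iii) then give
$$
y(t)\le\|S_tf_0\|_X+\theta\int_0^ta+\int_0^t\min\Big\{b\,y(s)^2,\frac{a(s)}{t-s}\Big\}\,ds. \tag{10}
$$
Fix $0<T<T_*$. We apply Lemma 4, bounding the integrals of $a$ by Lemma 3.

* On $\mathbb T$, take $\tau=1$ and $\gamma=\|f_0\|_X+A$. Since $A\le K(1+T)$ and $\int_{T-1}^Ta\le2K$,
$$
y(T)\le e^{64bK}\big(2\|f_0\|_X+6K(1+T)\big).
$$

* On $\mathbb R$, take $\gamma=\|f_0\|_X$ and let $\tau\to\infty$. Since $A\le K$,
$$
y(T)\le2e^{32bK}\|f_0\|_X .
$$

* On $\mathbb R$, take $\tau=T/2$ and $\gamma=\|S_{T/2}f_0\|_X$. Then
$$
y(T)\le e^{32bK}\big(2\|S_{T/2}f_0\|_X+8K/T\big).
$$

By Lemma 2, the first two bounds force $T_*=\infty$.

Finally, let $f_0\in W^{1,1}(\mathbb R\times\mathbb R^3)$. Its marginal satisfies
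$$
\iint f_0\,dv_2\,dv_3\le w(x):=\int|\partial_{v_1}f_0|\,dv .
$$
So the density of $S_qf_0$ is at most $\int w(x-qv_1)\,dv_1=\|w\|_{L^1}/q$. Hence $\|S_{t/2}f_0\|_X\le2\|\partial_{v_1}f_0\|_{L^1}/t$, which completes (b). ∎

**Remark (the rate $1/t$ is optimal for every nonzero datum).** Let $\Omega=\mathbb R$ and $m=\iint f_0>0$. Choose $R_1$ so that $[-R_1,R_1]$ initially carries mass at least $2m/3$. Given $t$, put $R=R_1+3Et/m$. Let $\chi$ equal $1$ on $[-R,R]$, vanish outside $[-2R,2R]$, and be linear in between. By (6),
$$
\int\chi\rho(t)\,dx\ge\frac{2m}3-\frac{Et}R\ge\frac m3 .
$$
Therefore $\|\rho(t)\|_{L^\infty}\ge m/(12R)\ge c/(1+t)$ for some $c>0$.

## 6. Moments and derivatives

**Proof of (c).** For $k=0$, apply Lemma 2 with the given $\ell$. By uniqueness, the resulting solution is $f$. Its $X$ norm is bounded on bounded time intervals, so its maximal time is infinite.

Let $k\ge1$. Constants may now depend on $k$ and $\ell$. The one-dimensional Sobolev inequality gives
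$$
\int\langle v\rangle^\ell\operatorname*{ess\,sup}_x|g|\,dv\le\|g\|_{1,\ell}. \tag{11}
$$
In particular, $W^{k,1}_\ell$ embeds in $X$.

The operator $Q$ commutes with translations in $x$ and $v$, so it obeys Leibniz's rule on smooth compactly supported functions. By (5),
$$
\|Q(g,h)\|_{k,\ell}\le C\sum_{|\alpha|+|\alpha'|\le k}\int\Big(|\partial^\alpha g|_\ell\,|\partial^{\alpha'}h|_0+|\partial^\alpha h|_\ell\,|\partial^{\alpha'}g|_0\Big)dx. \tag{12}
$$
In each product, one factor carries fewer than $k$ derivatives and is bounded in $L^\infty_x$ by (11). By density, $Q$ is a bounded bilinear map on $W^{k,1}_\ell$, and (12) holds on that space.

The group $S_t$ is strongly continuous on $W^{k,1}_\ell$, with norm at most $C(1+|t|)^k$. The contraction principle therefore gives a solution that is continuous in $W^{k,1}_\ell$ and can be continued as long as this norm stays bounded. By uniqueness in $X$, it equals $f$. It remains to bound $\|f\|_{k,\ell}$ on bounded time intervals.

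By (11), the terms of (12) with $g=h=f$ satisfy
$$
\int|\partial^\alpha f|_\ell\,|\partial^{\alpha'}f|_0\,dx\le\|f\|_{k,\ell}\cdot
\begin{cases}\|f\|_X,&\alpha'=0,\\[2pt] \|f\|_{|\alpha'|,0},&\alpha'\ne0.\end{cases} \tag{13}
$$
By (1) and Gronwall's lemma, it suffices that the last factor be locally bounded on $[0,\infty)$.

For $\ell=0$, symmetry lets us assume $|\alpha'|\le|\alpha|$, so $|\alpha'|<k$. The claim then follows by induction on $k$, starting from the bound on $\|f\|_X$.

For $\ell>0$, the last factor in (13) is at most $\|f\|_{k,0}$, which has just been bounded. This proves (c) and completes the proof of the theorem. ∎

## References

[B] J.-M. Bony, *Solutions globales bornées pour les modèles discrets de l'équation de Boltzmann en dimension 1 d'espace*, Journées Équations aux dérivées partielles, Saint-Jean-de-Monts, 1987.

[BCP] A. Biryuk, W. Craig and V. Panferov, *Strong solutions of the Boltzmann equation in one spatial dimension*, C. R. Math. Acad. Sci. Paris **342** (2006), 843–848.

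[C1] C. Cercignani, *A remarkable estimate for the solutions of the Boltzmann equation*, Appl. Math. Lett. **5** (1992), 59–62.

[C2] C. Cercignani, *Global weak solutions of the Boltzmann equation*, J. Stat. Phys. **118** (2005), 333–342.

[CS] Y.-P. Choi and S. Song, *Global large-data solutions for the BGK equation with physical collision frequency in a slab*, arXiv:2610.08658 (2026).

[HS] *Unconditional pointwise bounds for the hard-sphere Boltzmann equation in space dimension one*, arXiv:2612.02164 (2026).

[S] D. Serre, *Divergence-free positive symmetric tensors and fluid dynamics*, Ann. Inst. H. Poincaré Anal. Non Linéaire **35** (2018), 1209–1234.

[V] C. Villani, *A review of mathematical topics in collisional kinetic theory*, Handbook of Mathematical Fluid Dynamics, Vol. I, North-Holland, 2002, 71–305.

[W] D. Wynter, *Global well-posedness and large data estimates for the 1D Boltzmann equation*, arXiv:2305.07626 (2023).
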